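\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lm}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}

\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathcal A}
\newcommand{\Ch}{\mathcal C}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fU}{\mathfrak U}
\newcommand{\Wf}{\mathring W}
\newcommand{\Rf}{\mathring R}
\DeclareMathOperator{\vol}{vol}

\begin{document}
\title[Macdonald polynomials and horocycles]
{Nonsymmetric Macdonald polynomials and horocycles in
$\mathfrak p$--adic buildings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Ion's theorem that the nonsymmetric Macdonald
polynomials at $q=\infty$ compute matrix coefficients of the unramified
principal series of a simple $\mathfrak p$--adic group, split or not.
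The orthogonality relations that define the polynomials are obtained by
cutting a horocycle of the building along Iwahori orbits. The argument
uses no Hecke algebra and no recursion for the polynomials.
\end{abstract}
\maketitle

\thispagestyle{empty}
\section*{Introduction}

Macdonald's formula \cite{Mac71} expresses the zonal spherical functions
of a $\mathfrak p$--adic group through Weyl group invariant polynomials,
which later turned out to be the limits $P_\la(\infty,t)$ of his
orthogonal polynomials. The nonsymmetric polynomials $E_\la(q,t)$ of
Opdam, Macdonald, Cherednik and Sahi (see \cite{Ch,Mac03,Sa}) have a
parallel interpretation. Ion \cite[Theorems 5.10 and 6.1]{Ion} proved
that their limits $E_\la(\infty,t)$ are, up to explicit factors, the
Satake transforms of the double cosets of an Iwahori subgroup $I$ and a
special maximal compact subgroup $K$. They therefore give the matrix
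coefficients between a $K$--fixed and an $I$--fixed vector of the
unramified principal series.

Ion shows that both sides obey the same recursion. For the polynomials
it comes from the intertwiners of the double affine Hecke algebra
\cite{Ion08}, and for the group from the Bernstein presentation of the
Iwahori--Hecke algebra and its action on the universal principal series.
The other treatments that we know also go through a Hecke algebra.
Cherednik, Ostrik and Ma \cite{CO,CM} reach Matsumoto's spherical
functions by degenerating the double affine theory. For split groups,
Demazure--Lusztig recursions for matrix coefficients are developed in
\cite{BBF,BBBG}. Orthogonality for the limiting polynomials is studied
by means of Hecke operators in \cite{DL} (type $A$) and \cite{Ve}
(type $BC$).

Our aim is to prove Ion's theorems, in the same generality, directly
from the definition of $E_\la$ by triangularity and orthogonality. Let
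$U$ and $U^-$ be opposite maximal unipotent subgroups. The matrix
coefficient is the average $F_\la$, over an $I$--orbit in $G/K$, of a
$U^-$--invariant function $\phi$. The sum of $\phi$ over a horocycle,
that is, over a $U$--orbit, is a monomial divided by the Macdonald
weight $\Delta$ at $q=\infty$. The main observation is that $\phi$ has
the same average on an $I$--orbit as on the intersection of that orbit
with any horocycle that meets it. Thus each monomial is a triangular
combination of the series $F_\la\Delta$. Inverting this relation gives
the orthogonality, for all weights at once.

The tools are old ones. The sum over a horocycle is the
Gindikin--Karpelevich formula, due for $\mathfrak p$--adic groups to
Langlands \cite{La} and Macdonald \cite{Mac71}; we reproduce its
standard proof, so that nothing beyond the structure theory of the group
is assumed. Trading an average over $I$ for one over $I\cap U$ is the
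device behind Jacquet's lemma (cf.\ \cite[\S2]{Cas}). Triangularity,
which corresponds to \cite[Lemma 4.3]{Ion}, is proved by folding
galleries as in \cite{GL,PRS}. The Gindikin--Karpelevich sum is known to
be a limit of spherical Satake transforms (see \cite{BGKP}); here it is
expanded exactly in nonsymmetric ones. We have not found this way of
deriving the orthogonality in the literature.

Sections \ref{roots} and \ref{groups} fix notation and list the facts
needed from Bruhat--Tits theory. Section \ref{polys} recalls the
definition of the polynomials and passes to the limit, and Section
\ref{horo} treats the Gindikin--Karpelevich formula. The new argument is
Lemma \ref{key} together with Proposition \ref{orth}. It leads to the
two main results, Theorem \ref{satake} and Theorem \ref{main}. In
Section \ref{compare} we match our normalizations with those of
\cite{Ion}, where one constant needs to be corrected.

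\section{Root systems and affine Weyl groups}\label{roots}

\subsection{}
Let $\Sigma$ be a reduced irreducible root system of rank $n$ spanning a
Euclidean space $V$. Write $\Sigma^+$ for a set of positive roots, $Q$
for the root lattice and $Q^+$ for the monoid generated by $\Sigma^+$.
The Weyl group is $\Wf$, with longest element $w_\circ$. The \emph{walls}
are the hyperplanes
\[
H_{\al,k}=\{x\in V: (x,\al^\vee)=k\},\qquad \al\in\Sigma,\ k\in\Z .
\]
For $\al\in\Sigma^+$ the \emph{positive side} of $H_{\al,k}$ is the one
where $(x,\al^\vee)>k$. The affine Weyl group $W$ is generated by the
reflections $r_0,\dots,r_n$ in the walls of the chamber
$\Ch=\{x:0<(x,\al^\vee)<1 \text{ for all }\al\in\Sigma^+\}$.

Fix a lattice $\La$ between $Q$ and the weight lattice. For $\la\in\La$
let $\la_-$ be the antidominant point of $\Wf\la$, let $\tilde\la$ be
the point of $W\la$ in the closure of $\Ch$, and let $w_\la$ be the
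shortest element of $W$ taking $\tilde\la$ to $\la$. Every other element
taking $\tilde\la$ to $\la$ lies above $w_\la$ in the Bruhat order. The
walls between $\Ch$ and $w_\la\Ch$ are those that strictly separate
$\Ch$ from $\la$. We order $\La$ by
\[
\mu\le\la\quad\Longleftrightarrow\quad
\tilde\mu=\tilde\la\ \text{ and }\ w_\mu\le w_\la .
\]

\subsection{}\label{params}
The polynomials are attached to a finite root system $\Rf$ whose
indivisible roots form $\Sigma$. Either $\Rf=\Sigma$, or $\Rf$ has type
$BC_n$; the latter is allowed when $\Sigma$ has type $B_n$ ($n\geq1$)
and $\La=Q$. The short roots are given square length $2$ in the first
case and $1$ in the second. We index the indivisible affine roots by
pairs $a=(\al,k)\in\Sigma\times\Z$ and identify $\al$ with $(\al,0)$. We
write $a>0$ if $k>0$, or if $k=0$ and $\al\in\Sigma^+$, and we put
\[
e^a=q^{-k(\al,\al)/2}e^\al .
\]
Each $a$ carries two parameters $t_a,t'_a$. They are equal and depend
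only on the length of $\al$, except for the short roots in type $BC_n$.
For those, in the notation of \cite{Ion}, the pair $(t_a,t'_a)$ is
$(t_n,t_{03})$ if $k$ is even and $(t_{01},t_{02})$ if $k$ is odd.

\section{The building of a $\mathfrak p$--adic group}\label{groups}

\subsection{}
Let $G$ be the group of rational points of a connected, simple,
isotropic algebraic group over a nonarchimedean local field. Let $P=MU$
be a minimal parabolic subgroup, with $M$ the centralizer of a maximal
split torus, and let $U^-$ be opposite to $U^+=U$. Choose a special
vertex as origin in the corresponding apartment $\A$ of the Bruhat--Tits
building. Then $\A$ with its walls is a space $V$ as in Section
\ref{roots}. The root subgroups $U_\al$ are indexed by $\Sigma$, so that
each element of $U_\al$ fixes a half--apartment $(x,\al^\vee)\ge k$, and
$U$ is the product of the $U_\al$ with $\al\in\Sigma^+$.

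The group $M$ acts on $\A$ through a lattice $\La$ of translations, with
kernel $M^0$. We choose $m_\la\in M$ translating by $\la$. Let $K$ be
the stabilizer of $0$, let $I$ be the pointwise stabilizer of $\Ch$, and
put $I^\pm=I\cap U^\pm$. We represent $w_\circ$ by an element of $K$,
normalize Haar measure on $G$ by $\vol(I)=1$, and identify $G/K$ with
the set of vertices $X=G\cdot0$.

Every panel in a wall $H$ lies in the same number $\ft(H)+1$ of
chambers, and the function $\ft$ is invariant under $W$ and $\La$. So
$\ft(H_{\al,k})$ has one value $\ft_\al$ for even $k$ and one value
$\ft'_\al$ for odd $k$. These can differ only if
$(\La,\al^\vee)\subset2\Z$, that is, only if $\Sigma$ has type $B_n$,
$\al$ is short and $\La=Q$. If they do differ we take $\Rf$ of type
$BC_n$; otherwise any $\Rf$ allowed in Section \ref{params} will do. In
all cases we can specialize
\begin{equation}\label{spec}
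t_\al\mapsto\ft_\al,\qquad t'_\al\mapsto\ft'_\al\qquad(\al\in\Sigma).
\end{equation}

\subsection{}
The following standard facts are all that we need about $G$; see
\cite{BT,Ti}, \cite[Chapters 2 and 3]{Mac71} and \cite[Chapter 11]{AB}.

\begin{Thm}[Bruhat--Tits]\label{BT}
With the notation above:
\begin{enumerate}
\item Each orbit of $I$, $U$ or $U^-$ in $X$ contains exactly one point
of $\La$.
\item $I=I^-M^0I^+$, and $I^+=U\cap K=\prod_{\al\in\Sigma^+}(U_\al\cap K)$
in any order. Also $K\cap Pw_\circ I=Iw_\circ I=I^+w_\circ I$.
\item Given a reduced word for $w\in W$, the group $I$ is transitive on
the galleries of that type starting at $\Ch$. Their number is
$\ft(w):=\vol(IwI)$.
\item The rules $\rho^\pm(ux)=x$, for $u\in U^\pm$ and $x\in\A$, define
type--preserving retractions of the building onto $\A$. If $\rho^-$ maps
a panel into the wall $H$, then it maps one chamber on that panel to the
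negative side of $H$ and the other $\ft(H)$ to the positive side.
\item The translates of the line $\mathbb R\al$ under the group generated
by $U_{\pm\al}$ form a tree, in which the vertex $k\al/2$ has valence
$\ft(H_{\al,k})+1$. The orbits of $U_{\pm\al}$ on its vertices are the
horocycles centered at the ends $\pm\infty\cdot\al$.
\item Conjugation by $m_\la$ multiplies Haar measure on $U_\al$ by
$(\ft_\al\ft'_\al)^{(\la,\al^\vee)/2}$. So the modular function of $P$ is
\[
\delta_P(m_\la)=\prod_{\al\in\Sigma^+}(\ft_\al\ft'_\al)^{(\la,\al^\vee)/2}.
\]
\end{enumerate}
\end{Thm}

\section{Nonsymmetric Macdonald polynomials}\label{polys}

\subsection{}
Write $[e^\nu]f$ for the coefficient of $e^\nu$ in $f$. The Macdonald
weight is
\[
\Delta(q,t)=\prod_{a>0}\Delta_a,\qquad
\Delta_a=\frac{1-e^{2a}}
{\bigl(1-(t_at'_a)^{-1/2}e^a\bigr)\bigl(1+(t'_a/t_a)^{1/2}e^a\bigr)},
\]
each factor being expanded in powers of $e^a$. If $t'_a=t_a$ the factor
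is $(1-e^a)/(1-t_a^{-1}e^a)$. Each $[e^\nu]\Delta(q,t)$ lies in
$A[[q^{-1/2}]]$, where $A=\Z[t^{\pm1/2}]$.

By definition, $E_\la(q,t)$ is the polynomial $f$ such that, for
$D=\Delta(q,t)$,
\begin{equation}\label{def}
f=e^\la+\sum_{\mu<\la}c_\mu e^\mu,\qquad
[e^\nu](fD)=0\quad\text{for all }\nu<\la .
\end{equation}
Its coefficients are rational in $q^{1/2}$ and $t^{1/2}$. See
\cite[\S2.2]{Ion03} and \cite[\S\S5.1--5.2]{Mac03}; as in \cite{Ion},
our $q$ and $t$ are inverse to those of \cite{Mac03}.

\subsection{}
Setting $q^{-1/2}=0$ in the weight leaves
$\Delta=\prod_{\al\in\Sigma^+}\Delta_\al$, a series supported on $Q^+$
with constant term $1$.

\begin{Lm}\label{limit}
The limit $E_\la=E_\la(\infty,t)$ exists and has coefficients in $A$.
After any specialization of $t$ to positive numbers, it is the only
solution of \eqref{def} with $D=\Delta$.
\end{Lm}

\begin{proof}
The conditions \eqref{def} form a finite linear system for the $c_\mu$,
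with matrix $([e^{\nu-\mu}]D)_{\nu,\mu<\la}$. For $D=\Delta$ this matrix
is unitriangular when the weights are listed by height, and it stays so
under specialization. For $D=\Delta(q,t)$ its determinant is therefore a
unit of $A[[q^{-1/2}]]$. Hence the $c_\mu$ lie in that ring, and their
constant terms solve the system for $D=\Delta$.
\end{proof}

In particular $E_\la$ involves only the parameters occurring in
\eqref{spec}. We denote its specialization by $E_\la(\ft)$, and from now
on $\Delta$ is specialized as well.

\section{Horocycles}\label{horo}

\subsection{}
For $\mu\in\La$ and $x\in X$ put
\[
z^\mu=\delta_P(m_\mu)^{-1/2}e^\mu,\qquad \phi(x)=z^{\rho^-(x)} .
\]
Since $M$ normalizes $U^-$, we have
\begin{equation}\label{equiv}
\phi(umx)=z^\mu\phi(x)\qquad(u\in U^-,\ m\in m_\mu M^0).
\end{equation}
Sums and integrals of $\phi$ are taken coefficient by coefficient. All
terms are nonnegative, so they may be rearranged freely.

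\subsection{}
The next statement is the classical Gindikin--Karpelevich formula
\cite{La,Mac71}, in the form of \cite[Theorem 3.1]{Cas} for the longest
element. We recall the usual reduction to a tree, which also displays
the parameters.

\begin{Prop}\label{GK}
For every $\mu\in\La$ we have
$\sum_{x\in U\cdot\mu}\phi(x)=z^\mu\Delta^{-1}$.
\end{Prop}

\begin{proof}
By \eqref{equiv} we may take $\mu=0$. Pass from $\Sigma_0=-\Sigma^+$ to
$\Sigma_N=\Sigma^+$ through positive systems $\Sigma_j$, changing the
sign of one simple root at each step. Let $U_j$ be the unipotent group
of $\Sigma_j$, let $V_j=U_j\cap U$, and set
\[
\phi_j(x)=\int_{V_j}\phi(vx)\,dv,\qquad \vol(V_j\cap K)=1 .
\]
Then $\phi_0(0)=1$, and $\phi_N(0)$ is the required sum. It suffices to
show that $\phi_{j+1}(0)=\Delta_\be^{-1}\phi_j(0)$, where $\be$ is the
root in $\Sigma_{j+1}\setminus\Sigma_j$.

As $V_j\cong(U_j\cap U^-)\backslash U_j$, the function $\phi_j$ is
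invariant under $U_j$, and so under $U_{-\be}$. Conjugating $v$ by
$m_{k\be}$ and using \eqref{equiv} and Theorem \ref{BT}(6) gives
\[
\phi_j(k\be)=\phi_j(0)\,e^{k\be}
\prod_{\gamma\in\Sigma_j}(\ft_\gamma\ft'_\gamma)^{(k\be,\gamma^\vee)/4}
=\phi_j(0)\,y^k,\qquad y:=(\ft_\be\ft'_\be)^{-1/2}e^\be .
\]
The second equality holds because the reflection in $\be$ permutes
$\Sigma_j\setminus\{-\be\}$. Moreover $V_{j+1}=V_jU_\be$, so
$\phi_{j+1}(0)=\sum_{x\in U_\be\cdot0}\phi_j(x)$.

In the tree of $\be$, a point of $U_\be\cdot0$ is reached from $0$ by
$k$ steps along the line toward $\be$, followed by $k$ steps away from
the line. Such a point lies in $U_{-\be}\cdot k\be$. For $k\ge1$ there
are $(s_k-1)s_{k-1}\cdots s_1$ of them, where $s_i=\ft(H_{\be,i})$.
Hence $\phi_{j+1}(0)$ is $\phi_j(0)$ multiplied by
\[
(1-y)\sum_{k\ge0}s_1\cdots s_k\,y^k
=\frac{(1-y)(1+\ft'_\be y)}{1-\ft_\be\ft'_\be y^2}=\Delta_\be^{-1}.
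\qedhere
\]
\end{proof}

\section{Satake transforms of Iwahori orbits}\label{sat}

\subsection{}
The Satake transform of $f\in C_c(I\backslash G/K)$ is
\[
\Xi(f)=\sum_{\mu\in\La}\delta_P(m_\mu)^{1/2}e^\mu\int_{U^-}f(um_\mu)\,du
=\sum_{x\in X}f(x)\phi(x),
\]
where $\vol(U^-\cap K)=1$. The two expressions agree because the
stabilizer of $\mu$ in $U^-$ has volume $\delta_P(m_\mu)^{-1}$. Put
\[
F_\la=\int_I\phi(g\la)\,dg,\qquad
\mathcal E_\la=\Xi(1_{Im_\la K})=|I\cdot\la|\,F_\la .
\]

\begin{Lm}\label{tri}
If $x\in I\cdot\la$ then $\rho^\pm(x)\le\la$. Moreover
$[e^\la]F_\la=\delta_P(m_{\la_-})^{1/2}$ and $|I\cdot\la|=\ft(w_\la)$.
\end{Lm}

\begin{proof}
Fix a reduced word for $w_\la$. Choose a gallery of that type from $\Ch$
at random, one step at a time, and let $x$ be the vertex of its last
chamber that has the type of $\tilde\la$. By Theorem \ref{BT}(3), $x$ is
uniformly distributed on $I\cdot\la$. It determines the gallery, whose
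last chamber is the chamber at $x$ nearest to $\Ch$. So
$|I\cdot\la|=\ft(w_\la)$.

At each step, the image of the gallery under $\rho^\pm$ either crosses a
panel of the prescribed type or stays where it is. Hence
$\rho^\pm(x)=w\tilde\la$, where $w$ is the product of a subword. This
gives $\rho^\pm(x)\le\la$, with equality exactly when every step
crosses.

By Theorem \ref{BT}(4), the image under $\rho^-$ crosses a wall $H$ with
probability $1$ if it arrives on the negative side, and with probability
$\ft(H)^{-1}$ if it arrives on the positive side. On the way from $\Ch$
to $w_\la\Ch$, the walls of the second kind are the $H_{\al,k}$ with
$\al\in\Sigma^+$ and $(\la,\al^\vee)<k\le0$. Recall that
$(\la,\al^\vee)$ is even whenever $\ft_\al\ne\ft'_\al$. Therefore
\begin{align*}
[e^\la]F_\la&=\delta_P(m_\la)^{-1/2}
\prod_{\al\in\Sigma^+}(\ft_\al\ft'_\al)^{\min\{0,(\la,\al^\vee)\}/2}\\
&=\prod_{\al\in\Sigma^+}(\ft_\al\ft'_\al)^{-|(\la,\al^\vee)|/4}
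=\delta_P(m_{\la_-})^{1/2}.\qedhere
\end{align*}
\end{proof}

\subsection{}
We now cut a horocycle along the orbits of $I$. Let
$n_{\mu\la}=|U\cdot\mu\cap I\cdot\la|$. Clearly $n_{\mu\mu}\ge1$, and by
Lemma \ref{tri} for $\rho^+$ we have $n_{\mu\la}=0$ unless $\mu\le\la$.

\begin{Lm}\label{key}
For every $\mu\in\La$,
\begin{equation}\label{cauchy}
z^\mu\Delta^{-1}=\sum_{\la\ge\mu}n_{\mu\la}F_\la .
\end{equation}
\end{Lm}

\begin{proof}
We have $I=(I^-M^0)I^+$, and $\phi$ is invariant under $I^-M^0$. So for
any $x\in I\cdot\la$ the average of $\phi$ over $I^+\cdot x$ equals its
average over $I\cdot x$, which is $F_\la$. The finite set
$U\cdot\mu\cap I\cdot\la$ is a union of $I^+$--orbits, so the sum of
$\phi$ over it is $n_{\mu\la}F_\la$. Sum over $\la$ and apply
Proposition \ref{GK}.
\end{proof}

\begin{Prop}\label{orth}
We have $[e^\nu](F_\mu\Delta)=0$ unless $\mu\le\nu$.
\end{Prop}

\begin{proof}
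There is no cancellation in \eqref{cauchy}, so $F_\la$ is supported on
$\mu+Q^+$ whenever $n_{\mu\la}\ne0$. In particular $F_\mu$ is supported
on $\mu+Q^+$. Also $n_{\mu\la}\ne0$ implies $\la\in\mu+Q^+$, because
$e^\la$ occurs in $F_\la$. We may therefore multiply \eqref{cauchy} by
$\Delta$ term by term:
\[
z^\mu=\sum_{\la\ge\mu}n_{\mu\la}F_\la\Delta .
\]
Fix $\nu$ and suppose that the claim fails for some $\mu$. All such
$\mu$ lie in $\nu-Q^+$, so we can take one of greatest height. Compare
coefficients of $e^\nu$. On the left we get $0$, since $\mu\ne\nu$. On
the right, any $\la\ne\mu$ with $n_{\mu\la}\ne0$ has greater height than
$\mu$, and $\la\not\le\nu$ because $\mu\le\la$. By the choice of $\mu$
it contributes nothing. What remains is
$n_{\mu\mu}[e^\nu](F_\mu\Delta)\ne0$, a contradiction.
\end{proof}

\subsection{}
Define the normalizing factor
$j_\la=\ft(w_\la)\,\delta_P(m_{\la_-})^{1/2}$.

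\begin{Thm}\label{satake}
For every $\la\in\La$ we have $\mathcal E_\la=j_\la E_\la(\ft)$.
\end{Thm}

\begin{proof}
By Lemma \ref{tri}, the polynomial
$\mathcal E_\la/j_\la=\delta_P(m_{\la_-})^{-1/2}F_\la$ is $e^\la$ plus
lower terms. By Proposition \ref{orth} it satisfies \eqref{def} with
$D=\Delta$. By Lemma \ref{limit} it is $E_\la(\ft)$.
\end{proof}

Proposition \ref{orth} excludes every $\nu\not\ge\la$, and not only
$\nu<\la$. So the proof is unchanged if \eqref{def} is written with a
stronger order having finite lower sets, as it is in \cite{Mac03}.

\section{Matrix coefficients}\label{coeff}

\subsection{}
Let $\chi$ be a character of $M/M^0$. The unramified principal series
$\fU(\chi)$ consists of the locally constant functions on $G$ with
$f(mug)=\delta_P(m)^{1/2}\chi(m)f(g)$ for $m\in M$ and $u\in U$. The
group acts on the right, by $(fg)(x)=f(xg^{-1})$. The invariant pairing
of $\fU(\chi^{-1})$ with $\fU(\chi)$ is
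\[
\langle f',f\rangle=\frac1{\vol(K)}\int_Kf'(k)f(k)\,dk .
\]
Let $\tilde v_K\in\fU(\chi^{-1})$ be equal to $1$ on $K$. Let
$v_I\in\fU(\chi)$ be the $I$--fixed vector supported on $Pw_\circ I$
with $v_I(w_\circ)=1$. The matrix coefficient
\[
E_\chi(g)=\langle\tilde v_Kg,v_I\rangle
\]
is a function on $K\backslash G/I$, so it is determined by its values at
the elements $m_{-\la}$. We evaluate polynomials at $\chi^{-1}$ by the
linear extension of
\begin{equation}\label{eval}
\chi^{-1}(e^\mu):=\chi(m_{w_\circ\mu})^{-1}.
\end{equation}

\begin{Thm}\label{main}
For every unramified character $\chi$ and every $\la\in\La$,
\[
E_\chi(m_{-\la})=
\ft(w_\circ)\,\frac{j_\la}{\vol(Km_{-\la}I)}\;\chi^{-1}\bigl(E_\la(\ft)\bigr).
\]
\end{Thm}

\begin{proof}
If $g\cdot0\in U^-\cdot\mu$ then $w_\circ g\in Um_{w_\circ\mu}K$. Since
$\delta_P(m_{w_\circ\mu})=\delta_P(m_\mu)^{-1}$, this shows that
$\tilde v_K(w_\circ g)=\chi^{-1}(\phi(g\cdot0))$ for all $g\in G$. By
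Theorem \ref{BT}(2), the restriction of $v_I$ to $K$ is the
characteristic function of $I^+w_\circ I$, a set of volume
$\ft(w_\circ)$. As $\tilde v_K$ is left invariant under $I^+$, we get
\[
E_\chi(m_{-\la})
=\frac{\ft(w_\circ)}{\vol(K)}\int_I\tilde v_K(w_\circ gm_\la)\,dg
=\frac{\ft(w_\circ)}{\vol(K)}\,\chi^{-1}(F_\la).
\]
Finally $\vol(Km_{-\la}I)=\vol(Im_\la K)=|I\cdot\la|\vol(K)$, and
$|I\cdot\la|\,F_\la=j_\la E_\la(\ft)$ by Theorem \ref{satake}.
\end{proof}

\subsection{}\label{compare}
We end by matching these statements with Theorems 5.10 and 6.1 in the
arXiv version of \cite{Ion}, where $m_\la$ is written $t_\la$. The
transform $\Xi$ is defined there by convolution with the characteristic
function of $M^0Uw_\circ I=w_\circ U^-I$, divided by
$\ft(w_\circ)=[U^-\cap K:I^-]$. Written out, this is our integral over
$U^-$. The element $w_\circ$ in \eqref{eval} appears there in the action
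of $\C[\La]$ on the universal principal series.

The factor $j_\la$ is written in \cite{Ion} as
$\xi(w_\la)\,\mathbf t^{(\la,\overline\la)}$. For reduced $\Rf$ these two
terms specialize to $\ft(w_\la)$ and $\delta_P(m_{\la_-})^{1/2}$. For
$BC_n$ they do so when $t_{01}=t_{03}$, and their product does not
depend on $t_{01}$. Indeed, for $\la=(l_1,\dots,l_n)\in\Z^n$ the letter
$r_0$ occurs $\sum_i|l_i|$ times in a reduced word for $w_\la$, so the
two exponents of $t_{01}$ are $\pm\frac12\sum_i|l_i|$.

The constant $\ft(w_\circ)$ of Theorem \ref{main} is absent from the
formula printed in \cite{Ion}, although it is present there in the
definition of $\Xi$. It is needed, because
$E_\chi(1)=\ft(w_\circ)/\vol(K)$. Replacing $v_I$ by $v_I/\ft(w_\circ)$
gives the printed formula exactly.

\end{document}
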